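\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{bm}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\chains}{\mathrm{C}_\bullet}
\newcommand{\N}{\mathrm{N}}
\newcommand{\coAlg}{\mathrm{coAlg}}
\newcommand{\coCom}{\mathrm{coCom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\simplex}{\bm{\Delta}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{An algebraic characterization of globular and simplicial sets}
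\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina-Mardones embedded the category of (reflexive) globular sets into that of counital cosymmetric $R$-coalgebras, for $R$ an integral domain. We upgrade this embedding to an equivalence with an explicit category of group-like coalgebras, and we extend it to all rings with exactly two idempotents, the largest possible class. We then prove the simplicial counterpart: over the same rings, normalized chains define an equivalence between simplicial sets and group-like unstable coalgebras over the surjection operad. Both results come from Dold--Kan equivalences for cocommutative coalgebras that hold over every commutative ring. Over $\F$, simplicial sets are exactly the unstable coalgebras on whose cochains $Sq^0$ is the identity.
\end{abstract}

\maketitle

\section{Introduction}

Globular sets and simplicial sets become indistinguishable after linearization: globular $R$-modules and simplicial $R$-modules are both equivalent to non-negatively graded complexes. It is natural to ask for algebraic structure on a complex that recovers the sets themselves.

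For $R$ an integral domain, Medina-Mardones \cite[Theorem 4]{globular} showed that a globular version of Steenrod's cup-$i$ coproducts makes the functor of chains fully faithful on globular sets. He views this as a non-linear Dold--Kan theorem, and conjectures that a simplicial one holds once the operations of higher arity in an $E_\infty$-structure are included \cite[Remark 5]{globular}. The Dold--Kan theorem is an equivalence, however, and an embedding does not say which coalgebras occur. We will determine them for both shapes.

We will first show that, over any commutative ring, globular cocommutative coalgebras are equivalent to the cosymmetric coalgebras satisfying a support condition and one coassociativity identity (Theorem \ref{thm: globular}). Globular sets correspond to the group-like ones when $R$ has exactly two idempotents. For all other rings the embedding theorem is false.

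We will then turn to simplicial sets and to the surjection operad, the $E_\infty$-operad of McClure--Smith \cite{MS} and Berger--Fresse \cite{BF}. Its operations act on chains by sums over interval cuts, and some of their homogeneous components are empty sums. We call a coalgebra over this operad unstable if those components vanish on it too. Theorem \ref{thm: simplicial} gives the horizontal equivalences in
\begin{equation*}
\begin{tikzcd}
\{\text{simplicial sets}\} \ar[r, "\simeq"] \ar[d] & \{\text{group-like unstable coalgebras}\} \ar[d] \\
\{\text{split simplicial cocommutative coalgebras}\} \ar[r, "\simeq"] & \{\text{degreewise counital unstable coalgebras}\},
\end{tikzcd}
\end{equation*}
the lower one over every ring and the upper one over rings with exactly two idempotents. This contains the conjectured embedding, but its substance is a realization statement: vanishing conditions and a basis of group-like elements force an abstract coalgebra to be isomorphic to the chains of a simplicial set. Section \ref{sec: examples} shows that splitness cannot be dropped, and that instability cannot be imposed in arity two only.

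Earlier results in this direction concern morphisms between special simplicial sets. Cases of the conjecture are verified in \cite{thesis}, and Smith \cite{smith-complexes} shows that maps between the chains of ordered simplicial complexes that preserve the cup-$i$ coproducts are simplicial; see also \cite{assembly, VZ}. The realization question appears in \cite{smith-cellular}, together with a necessary condition. Our inverse functor is a version with coefficients of the right adjoint used by Smith. The ring structure that cup-$n$ defines on $n$-cochains is exploited for $n=1$ by Porter and Suciu \cite{PS}. In contrast with Mandell's theorem \cite{mandell}, our statements are about isomorphisms rather than quasi-isomorphisms, and they need no finiteness or nilpotence assumption.

\section{Globular sets and coalgebras of globular type}

In this section we recall the construction of \cite{globular}, extend it from sets to cocommutative coalgebras, and state our first main theorem. Throughout, $R$ is a commutative unital ring and a \textbf{complex} is a chain complex of $R$-modules in non-negative degrees. No flatness is assumed.

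\subsection{Cocommutative coalgebras}

Let $\coCom_R$ be the category of ungraded coassociative, cocommutative and counital $R$-coalgebras. We write $x \mapsto x' \otimes x''$ for coproducts and $x' \otimes x'' \otimes x'''$ for their iterates. A set $B$ spans a coalgebra $R\{B\}$ with $b \mapsto b \otimes b$. We say that $R$ is \textbf{connected} if it has exactly two idempotents. Integral domains and local rings are examples. The next lemma is a variant of \cite[Lemma 9]{globular}.

\begin{lemma} \label{lem: connected}
The functor $B \mapsto R\{B\}$ from sets to $\coCom_R$ is fully faithful if and only if $R$ is connected.
\end{lemma}

\begin{proof}
A morphism $R\{\ast\} \to R\{B\}$ is an element $\sum \beta_b\, b$ whose coefficients are orthogonal idempotents with sum $1$. If $R$ is connected these are the elements of $B$. Conversely, if $B$ has two elements such morphisms are in bijection with the idempotents of $R$.
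\end{proof}

\subsection{Counital cosymmetric $R$-coalgebras}

Following \cite{globular}, a \textbf{counital cosymmetric $R$-coalgebra} is a complex $C$ with a chain map $\varepsilon : C \to R$ and maps $\Delta_k : C \to C \otimes C$ of degree $k \geq 0$ such that
\begin{equation} \label{eq: cosymmetric}
\partial \Delta_k - (-1)^k \Delta_k \partial = \big(1 + (-1)^k T\big) \Delta_{k-1},
\end{equation}
and such that $(\varepsilon \otimes 1)\Delta_k$ and $(1 \otimes \varepsilon)\Delta_k$ are the identity for $k = 0$ and zero for $k > 0$. Here $\Delta_{-1} = 0$ and $T$ is the transposition with its Koszul sign. We write $\tau$ for the transposition without sign. The resulting category is denoted $\coAlg_R$.

A (reflexive) \textbf{globular object} $D$ in a category consists of objects $D_n$, $n \geq 0$, with maps $s, t : D_n \to D_{n-1}$ and $i : D_{n-1} \to D_n$ satisfying $ss = st$, $ts = tt$ and $si = ti = \id$. The iterates of $s$ and $t$ with target $D_k$ are denoted $s_k$ and $t_k$.

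\begin{definition} \label{def: globular chains}
For a globular object $D$ in $\coCom_R$ let $\chains(D)$ be the complex with $\mathrm{C}_n(D) = D_n / i D_{n-1}$ and $\partial = t - s$, augmented by the counit of $D_0$. For $x \in D_n$ set
\begin{equation*}
\Delta_k(x) =
\begin{cases}
0 & k > n \\
x' \otimes x'' & k = n \\
t_k x' \otimes x'' + (-1)^{(n+1)k}\, x' \otimes s_k x'' & k < n.
\end{cases}
\end{equation*}
\end{definition}

For $D = R\{X\}$ with $X$ a globular set, this is the coalgebra $\chains(X)$ of \cite[Definition 3]{globular}.

\subsection{Coalgebras of globular type}

\begin{definition}
An object $C$ of $\coAlg_R$ is \textbf{thin} if $\Delta_k(C_n) = 0$ for $k > n$ and
\begin{equation*}
\Delta_k(C_n) \subseteq C_k \otimes C_n + C_n \otimes C_k \quad \text{for } k \leq n.
\end{equation*}
In this case we define $\lambda_k, \rho_k : C_n \to C_k \otimes C_n$ by $\lambda_n = \rho_n = \Delta_n$ and
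\begin{equation} \label{eq: lambda rho}
\Delta_k = \lambda_k + (-1)^{(n+1)k}\, \tau \rho_k \quad \text{for } k < n.
\end{equation}
We say that $C$ is \textbf{of globular type} if it is thin and the ungraded coproduct $\nabla : C \to C \otimes C$ given on $C_n$ by
\begin{equation} \label{eq: nabla}
\nabla = \lambda_n + \sum_{k < n} (1 + \tau) \lambda_k
\end{equation}
is coassociative.
\end{definition}

A thin coalgebra is \textbf{group-like}, in the sense of \cite[Definition 8]{globular}, if each $C_n$ has a basis of elements $b$ with $\Delta_n b = b \otimes b$.

\begin{theorem} \label{thm: globular}
Let $R$ be any commutative ring.
\begin{enumerate}[(1)]
\item The functor $\chains$ is an equivalence from globular objects in $\coCom_R$ to the full subcategory of $\coAlg_R$ on the coalgebras of globular type.
\item If $R$ is connected, $\chains$ is an equivalence from globular sets to group-like coalgebras of globular type. If $R$ is not connected, $\chains$ is not fully faithful on globular sets.
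\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec: proof globular}.

\begin{remark}
Coassociativity of $\nabla$ does not follow from the other conditions. For $R \neq 0$ take three group-like elements $u,v,w$ in degree $0$ and one, $e$, in degree $1$. Set $\partial = 0$ and $\Delta_0 e = g \otimes e + e \otimes g$ with $g = u + v - w$. This coalgebra is thin and group-like, but coassociativity would force $\Delta_0 g = g \otimes g$.
\end{remark}

\section{Simplicial sets and unstable coalgebras}

In this section we review the surjection operad, introduce instability, and state our second main theorem.

\subsection{Words and cuts}

A \textbf{word} is a non-empty finite sequence of letters in which consecutive entries are different. Its degree $|u|$ is its length minus its number of distinct letters. A \textbf{division} of $u = u_1 \cdots u_m$ into $n+1$ \textbf{pieces} is a choice of $1 = j_0 \leq j_1 \leq \dots \leq j_{n+1} = m$. We write it as
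\begin{equation*}
u = u^0 * \dots * u^n, \qquad u^i = u_{j_i} \cdots u_{j_{i+1}},
\end{equation*}
so consecutive pieces overlap in one entry. A \textbf{cut} is a division in which no piece repeats a letter. A cut assigns to each letter $a$ the \textbf{face}
\begin{equation*}
S_a = \{ i : a \text{ occurs in } u^i \} \subseteq [n] = \{0, \dots, n\}
\end{equation*}
and the \textbf{weight} $p_a = |S_a| - 1$. The family $p = (p_a)$ is the \textbf{type} of the cut. It determines $n$, since $\sum p_a = n + |u|$.

\subsection{Surjection coalgebras}

We write $\N$ for normalized chains and identify the basis of $\N\simplex^n$ with the non-empty subsets of $[n]$. The \textbf{surjection operad} $\X$ is a differential graded operad, defined over $\Z$, such that $\X(r)$ has as a basis the words whose set of letters is $\{1, \dots, r\}$, $r \geq 1$. Permutations rename the letters. We use the following facts from \cite[\S 1.2 and \S 2.2]{BF}; see also \cite{MS}.
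\begin{enumerate}[(S1)]
\item $\partial u = \sum_j \pm\, (u \setminus j)$, where $u \setminus j$ is $u$ with its $j$-th entry deleted. A term is omitted if it is not a word or if a letter has disappeared.
\item If $a$ occurs $k+1$ times in $u$, then $u \circ_a v$ is a signed sum over the divisions $v = v^0 * \dots * v^k$. The term of a division is obtained by replacing the successive occurrences of $a$ with $v^0, \dots, v^k$.
\item The normalized chains of simplicial sets are naturally $\X$-coalgebras. On $\N\simplex^n$ we have
\begin{equation*}
u([n]) = \sum \pm\, S_1 \otimes \dots \otimes S_r,
\end{equation*}
summing over the cuts of $u$ into $n+1$ pieces. The word $12$ acts as the Alexander--Whitney coproduct.
\end{enumerate}
In (S3), the interval cut $0 = n_0 \leq \dots \leq n_m = n$ of \cite{BF} corresponds to the division whose $i$-th piece consists of the entries $u_j$ with $n_{j-1} \leq i \leq n_j$. Divisions that are not cuts give degenerate terms. We will not need the values of the signs.

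A \textbf{surjection coalgebra} is a complex $C$ with an $\X$-coalgebra structure and a chain map $\varepsilon : C \to R$ that is a counit for the word $12$. Morphisms are chain maps commuting with $\varepsilon$ and with all words.

For $A \in \coCom_R$, placed in degree $0$, the complex $A \otimes \N\simplex^n$ is a surjection coalgebra, with a word in $r$ letters acting on $A$ by the iterated coproduct $A \to A^{\otimes r}$. Colimits of surjection coalgebras are computed in complexes. Hence, for any simplicial object $D$ in $\coCom_R$,
\begin{equation} \label{eq: coend}
\N D = \int^{[n]} D_n \otimes \N\simplex^n
\end{equation}
is a surjection coalgebra. For $D = R\{X\}$ we recover the structure (S3) on $\N X$.

We say that $D$ is \textbf{split} if there are morphisms $E_k \to D_k$ in $\coCom_R$ inducing for every $n$ an isomorphism
\begin{equation*}
\bigoplus_{[n] \twoheadrightarrow [k]} E_k \to D_n,
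\end{equation*}
where the sum is over order-preserving surjections. Split objects are regarded as a full subcategory. By the Eilenberg--Zilber lemma, $R\{X\}$ is split for every simplicial set $X$.

\subsection{Unstable coalgebras}

Let $C$ be a surjection coalgebra, $u$ a word and $p = (p_a)$ a family of non-negative integers indexed by its letters. We denote by
\begin{equation*}
u_p : C_n \to \bigotimes_a C_{p_a}, \qquad n = \sum_a p_a - |u|,
\end{equation*}
the corresponding component of the action of $u$.

\begin{definition}
A surjection coalgebra is \textbf{unstable} if $u_p = 0$ whenever $u$ has no cut of type $p$.
\end{definition}

By (S3), every $\N D$ is unstable. The alternating word $1212\cdots$ of length $k+2$ is, up to sign, the cup-$k$ coproduct $\Delta_k$. Its cuts into $n+1$ pieces have $k+1$ pieces of length two, and $n-k$ pieces of length one that can be assigned freely to the two letters. So in arity two instability reads
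\begin{equation*}
\Delta_k(C_n) \subseteq C_{\leq n} \otimes C_{\leq n},
\end{equation*}
which is the first condition on group-like elements in \cite[Definition 8]{globular}. For $k = n$ there is a single cut. We let
\begin{equation*}
\delta_n : C_n \to C_n \otimes C_n
\end{equation*}
be the component of type $(n,n)$ of this word, multiplied by the sign that gives $\delta_n([n]) = [n] \otimes [n]$ in $\N(\simplex^n; \Z)$.

\begin{definition}
An unstable coalgebra is \textbf{degreewise counital} if each $\delta_n$ has a two-sided counit $\varepsilon_n : C_n \to R$. It is \textbf{group-like} if each $C_n$ has a basis of elements $b$ with $\delta_n b = b \otimes b$.
\end{definition}

Group-like coalgebras are degreewise counital, with $\varepsilon_n(b) = 1$. We always have $\varepsilon_0 = \varepsilon$ on $C_0$.

\begin{theorem} \label{thm: simplicial}
Let $R$ be any commutative ring.
\begin{enumerate}[(1)]
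\item The functor $\N$ is an equivalence from split simplicial objects in $\coCom_R$ to degreewise counital unstable coalgebras.
\item If $R$ is connected, $\N$ is an equivalence from simplicial sets to group-like unstable coalgebras. If $R$ is not connected, $\N$ is not fully faithful on simplicial sets.
\end{enumerate}
\end{theorem}

Over $\F$ the reference to a basis can be removed. For $n$-cochains $\alpha, \beta : C_n \to \F$ write $\alpha \smile_n \beta = (\alpha \otimes \beta)\delta_n$, so that $\alpha \mapsto \alpha \smile_n \alpha$ is the cochain formula for $Sq^0$.

\begin{corollary} \label{cor: mod 2}
For $R = \F$, the functor $\N$ is an equivalence from simplicial sets to the unstable coalgebras satisfying $\alpha \smile_n \alpha = \alpha$ for every $n$ and every $n$-cochain $\alpha$.
\end{corollary}

Both statements are proved in Section \ref{sec: proof simplicial}.

\section{Proof of Theorem \ref{thm: globular}} \label{sec: proof globular}

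We will describe both sides as complexes equipped with maps $\lambda_k$ subject to the same identities. In this section tensor products of maps carry no Koszul sign.

\begin{lemma} \label{lem: thin}
Thin counital cosymmetric structures on an augmented complex $(C, \varepsilon)$ correspond bijectively to families $\lambda_k : C_n \to C_k \otimes C_n$, $0 \leq k \leq n$, satisfying on each $C_n$
\begin{enumerate}[(a)]
\item $\tau \lambda_n = \lambda_n$ and $(\varepsilon \otimes 1)\lambda_0 = \id$,
\item $\lambda_k \partial = (1 \otimes \partial) \lambda_k$ for $k < n-1$,
\item $\lambda_{n-1} \partial = (1 + \tau)(1 \otimes \partial)\lambda_{n-1} - (\partial \otimes \partial)\lambda_n$ for $n \geq 1$.
\end{enumerate}
The maps $\rho_k$ are recovered by
\begin{equation} \label{eq: rho}
\rho_k = \lambda_k - (\partial \otimes 1)\lambda_{k+1} \qquad (k < n).
\end{equation}
\end{lemma}

\begin{proof}
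Substitute \eqref{eq: lambda rho} in \eqref{eq: cosymmetric} and separate bidegrees on $C_n$. For $k > n+1$ there is no condition, and $k = n+1$ gives $\tau\lambda_n = \lambda_n$. For $1 \leq k \leq n$, the bidegrees $(k-1, n)$ and $(n, k-1)$ give
\begin{equation} \label{eq: E1}
(\partial \otimes 1)\lambda_k = \lambda_{k-1} - \rho_{k-1} = (\partial \otimes 1)\rho_k.
\end{equation}
For $k < n-1$, the bidegrees $(k, n-1)$ and $(n-1, k)$ give
\begin{equation} \label{eq: E2}
\lambda_k \partial = (1 \otimes \partial)\lambda_k, \qquad \rho_k \partial = (1 \otimes \partial)\rho_k.
\end{equation}
For $k = n-1$ these two bidegrees coincide and give
\begin{equation} \label{eq: E3}
\lambda_{n-1}\partial = (1 \otimes \partial)\lambda_{n-1} + \tau (1 \otimes \partial)\rho_{n-1}.
\end{equation}
No other bidegree occurs. Since $\partial^2 = 0$, equation \eqref{eq: E1} is equivalent to \eqref{eq: rho}, and then \eqref{eq: E3} is equivalent to (c). The first half of \eqref{eq: E2} is (b). Conditions (b) and (c) imply $(\partial \otimes 1)\lambda_{k+1}\partial = (\partial \otimes \partial)\lambda_{k+1}$ for $k < n-1$, so the second half follows from \eqref{eq: rho}.

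Finally, the counit conditions for $k > 0$ hold by thinness. Those for $k = 0$ reduce to the one in (a), because $\varepsilon \partial = 0$ gives $(\varepsilon \otimes 1)\rho_0 = (\varepsilon \otimes 1)\lambda_0$.
\end{proof}

We recall the linear equivalence between globular modules and complexes; compare \cite{BH}. Let $D$ be a globular module with complex $C$, and let $\bar x$ be the class of $x$ in $C$. Since $ti = \id$, induction shows that
\begin{equation} \label{eq: coordinates}
D_n \to C_{\leq n}, \qquad x \mapsto \big( \overline{t_0 x}, \dots, \overline{t_{n-1} x}, \bar x \big)
\end{equation}
is an isomorphism. In these coordinates $i$ is the inclusion, $t$ is the projection, and $s$ is the identity on $C_{< n}$ and $-\partial$ on $C_n$. Conversely, these formulas define a globular module for every complex, and maps of globular modules correspond to chain maps.

\begin{lemma} \label{lem: globular structures}
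Lifts of the globular module $D$ to a globular object in $\coCom_R$ correspond bijectively to augmentations $\varepsilon$ of $C$ together with families $\lambda_k$ that satisfy (a), (b), (c) and make $\nabla$ coassociative.
\end{lemma}

\begin{proof}
Coalgebra structures on the modules $C_{\leq n}$ compatible with $i$ amount to one coalgebra structure $(\nabla, \varepsilon)$ on $C$ with $\nabla(C_n) \subseteq C_{\leq n} \otimes C_{\leq n}$. The maps $t$ are morphisms if and only if, for $n \geq 1$, the counit vanishes on $C_n$ and $\nabla(C_n)$ has no component in $C_{<n} \otimes C_{<n}$. Given this, $\nabla$ is cocommutative with counit $\varepsilon$ if and only if it has the form \eqref{eq: nabla} for a family satisfying (a).

The maps $s$ preserve counits if and only if $\varepsilon\partial = 0$. On $C_n$ we have
\begin{equation*}
\nabla s = -\lambda_{n-1}\partial - \sum_{k < n-1} (1+\tau)\lambda_k \partial,
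\qquad
(s \otimes s)\nabla = (\partial \otimes \partial)\lambda_n - \sum_{k < n} (1+\tau)(1 \otimes \partial)\lambda_k,
\end{equation*}
and these agree if and only if (b) and (c) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: globular}]
(1) By the two lemmas, both categories are equivalent to the category of augmented complexes with a family $\lambda_k$ as in Lemma \ref{lem: globular structures}. On both sides the morphisms are the chain maps preserving $\varepsilon$ and the $\lambda_k$. Reading off the component of bidegree $(k,n)$ of the coproduct of $x \in D_n$ in the coordinates \eqref{eq: coordinates} gives $\lambda_k \bar x = \overline{t_k x'} \otimes \overline{x''}$. Then \eqref{eq: rho} gives $\rho_k \bar x = \overline{s_k x'} \otimes \overline{x''}$. So the equivalence is the functor of Definition \ref{def: globular chains}.

(2) The assertions on full faithfulness follow from (1) and Lemma \ref{lem: connected}, using constant globular sets for the negative one. Let $C$ be group-like of globular type. By the same lemma, it remains to show that each $(C_{\leq n}, \nabla)$ is of the form $R\{X_n\}$. This is clear for $n = 0$.

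Let $b \in C_n$ be a group-like basis element with $n \geq 1$, and put $\lambda = \sum_{k<n} \lambda_k$. The component of coassociativity in $C_{<n} \otimes C_n \otimes C_n$ reads
\begin{equation*}
(1 \otimes \lambda_n)\lambda b = \lambda b \otimes b.
\end{equation*}
Apply to the middle factor the functional with value $1$ on every basis element. We obtain $\lambda b = g \otimes b$ for some $g \in C_{<n}$, and $\varepsilon(g) = 1$ by (a). The component in $C_{<n} \otimes C_{<n} \otimes C_n$ now reads $\nabla g = g \otimes g$. Therefore
\begin{equation*}
\nabla(b + g) = (b+g) \otimes (b+g), \qquad \varepsilon(b+g) = 1,
\end{equation*}
and the elements $b + g$ extend $X_{n-1}$ to the required basis $X_n$.
\end{proof}

\section{Proof of Theorem \ref{thm: simplicial}} \label{sec: proof simplicial}

We will use a special family of words to construct the faces of an element of $C_n$. We then assemble these faces into a characteristic map, and show that every other map out of a simplex is a degeneracy of one of these. Throughout, $C$ is an unstable coalgebra.

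\subsection{Consequences of instability}

We index tensor factors by letters and permute them without Koszul signs. A subscript $a$ on a map means that it is applied to the factor indexed by $a$. Our identities will first be obtained with signs that depend only on the words and types involved, and not on $R$ or $C$. Such signs can be determined by evaluating on $[n] \in \N(\simplex^n; \Z)$, which we call \textbf{testing on the simplex}.

A word $u$ with a chosen type $p$ is \textbf{rigid} if it has exactly one cut of that type. We then write $\langle u \rangle = \pm u_p$, with the sign chosen so that $\langle u \rangle([n]) = \bigotimes_a S_a$ in the integral chains of the simplex. The substitution of cuts in the next lemma is an instance of the composition of lattice paths of \cite{BB}.

\begin{lemma} \label{lem: substitution}
Let $u$ and $v$ be rigid words in disjoint sets of letters, with cuts $u^0 * \dots * u^n$ and $v^0 * \dots * v^k$, and let $a$ be a letter of $u$ of weight $k$. In the $k+1$ pieces containing $a$, replace it successively with $v^0, \dots, v^k$. The result is the cut of a rigid word $w$, and $\langle v \rangle_a \langle u \rangle = \langle w \rangle$.
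\end{lemma}

\begin{proof}
In a term of $u \circ_a v$, call \textbf{blocks} the subwords substituted for $a$. They are the maximal runs of letters of $v$, and they have the following property:
\begin{equation} \label{eq: blocks}
\text{each block but the last ends with the letter that begins the next block.}
\end{equation}
So a run of consecutive entries with no repeated letter meets at most one block. Given a cut of a term, collapsing each block to $a$ therefore yields a cut of $u$, and the non-empty intersections of the pieces with the blocks form a cut of $v$. The substitution in the statement is inverse to this construction. Thus terms equipped with a cut correspond bijectively to pairs consisting of a cut of $u$ and a cut of $v$ into $|S_a|$ pieces.

The bijection preserves the weights of all letters other than $a$, and the weight of $a$ is determined by the type of the cut of $v$. Hence $w$ is the only term with a cut of the prescribed type, and it has only one. By (S2) and instability, $\langle v \rangle_a \langle u \rangle = \pm \langle w \rangle$. Testing on the simplex shows that the sign is positive.
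\end{proof}

\begin{lemma} \label{lem: excess}
Suppose that the letter $a$ occurs exactly $p_a + 2$ times in $u$, and let $p + a$ be the type obtained from $p$ by adding $1$ to $p_a$. Then
\begin{equation*}
\partial_a\, u_{p+a} = \sum_{j\, :\, u_j = a} \pm\, (u \setminus j)_p.
\end{equation*}
\end{lemma}

\begin{proof}
Since the action of $\X$ is compatible with the differentials, (S1) gives
\begin{equation*}
\sum_b \pm\, \partial_b\, u_{p+b} \pm u_p\, \partial = \sum_j \pm\, (u \setminus j)_p.
\end{equation*}
In a cut, different occurrences of a letter lie in different pieces, so a letter occurring $p_a + 2$ times cannot have weight $p_a$. By instability, all terms vanish except those in the statement.
\end{proof}

\subsection{Framed words}

Fix $n \geq 0$. A \textbf{framed word} is a word
\begin{equation*}
y\, w_0\, z\, w_1\, y\, w_2\, z \cdots
\end{equation*}
made of $n+2$ alternating entries $y, z, y, \dots$, called the \textbf{frame}, separated by $n+1$ possibly empty words $w_0, \dots, w_n$ in other letters, called the \textbf{gaps}.

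\begin{lemma} \label{lem: framed}
A framed word has at most one cut into $n+1$ pieces in which $y$ and $z$ have weight $n$, namely
\begin{equation*}
(y\, w_0\, z) * (z\, w_1\, y) * (y\, w_2\, z) * \cdots.
\end{equation*}
This division is a cut if and only if no gap repeats a letter.
\end{lemma}

\begin{proof}
Every piece contains $y$ and $z$ exactly once, so it contains exactly one of the $n+1$ pairs of consecutive frame entries. Two pieces share at most one entry, so they contain different pairs. Hence the $i$-th piece contains the $i$-th pair, and the overlaps are the inner frame entries. The last assertion is clear.
\end{proof}

Let $\bS = (S_1, \dots, S_r)$, $r \geq 0$, be a family of non-empty subsets of $[n]$. Choose a framed word $u$ whose gap $w_i$ lists once each the letters $a_j$ with $i \in S_j$. It is rigid for the type of the cut above, and we set
\begin{equation*}
F_{\bS} = \langle u \rangle : C_n \to C_n \otimes C_{|S_1|-1} \otimes \dots \otimes C_{|S_r|-1} \otimes C_n,
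\end{equation*}
with the factor of $y$ first and that of $z$ last. For the empty family this is $\delta_n$.

\begin{lemma} \label{lem: F}
The maps $F_\bS$ have the following properties.
\begin{enumerate}[(i)]
\item $F_\bS$ does not depend on the order of the letters within the gaps. In particular, permuting $\bS$ permutes the inner tensor factors.
\item $(1 \otimes F_\bT) F_\bS = F_{\bS, [n], \bT} = (F_\bS \otimes 1) F_\bT$, where $F_\bT$ is applied to the last factor and $F_\bS$ to the first.
\item If $S = \{s_0 < \dots < s_k\}$ and $k \geq 1$, then $(1 \otimes \partial \otimes 1) F_S = \sum_i (-1)^i F_{S \setminus s_i}$.
\item If $v$ is a word and $v(S) = \sum_\bS m_\bS\, S_1 \otimes \dots \otimes S_r$ in $\N(\simplex^n; \Z)^{\otimes r}$, then $(1 \otimes v \otimes 1) F_S = \sum_\bS m_\bS F_\bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to compare two choices $u$ and $\tilde u$, of common type $p$, that differ by changing $ab$ to $ba$ in one gap. Apply Lemma \ref{lem: excess} to the word that has $aba$ in this place. By Lemma \ref{lem: framed} and instability, every term in which this gap still contains $a$ twice vanishes, including the left-hand side. What remains is $0 = \pm u_p \pm \tilde u_p$. Testing on the simplex gives $\langle u \rangle = \langle \tilde u \rangle$.

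(ii) Let the words defining $F_\bS$ and $F_\bT$ have frame letters $y,z$ and $\tilde y, \tilde z$, and gaps $w_i$ and $\tilde w_i$. By Lemma \ref{lem: substitution}, the left-hand composite comes from the rigid word with pieces
\begin{equation*}
y\, w_i\, \tilde y\, \tilde w_i\, \tilde z \quad (i \text{ even}), \qquad \tilde z\, \tilde w_i\, \tilde y\, w_i\, y \quad (i \text{ odd}).
\end{equation*}
This is a framed word with frame letters $y, \tilde z$ in which $\tilde y$ occurs in every gap, so it defines $F_{\bS, [n], \bT}$. The right-hand composite gives the same word with $\tilde y$ renamed $z$.

(iii) Lemma \ref{lem: excess}, applied to the word defining $F_S$ and to its only letter outside the frame, gives the identity up to the signs of the summands. Testing on the simplex determines them.

(iv) By (S2), the left-hand side is a signed sum of components of framed words, one for each division of $v$ into $|S|$ pieces. The pieces fill the gaps indexed by $S$. By Lemma \ref{lem: framed} and instability, only the cuts of $v$ contribute, and each contributes some $\pm F_\bS$. So the left-hand side is a combination of the $F_\bS$ with integer coefficients independent of $R$ and $C$. Testing on the simplex identifies these coefficients with the $m_\bS$.
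\end{proof}

Taking $\bS$ and $\bT$ empty in (ii) shows that $\delta_n$ is coassociative on every unstable coalgebra.

\subsection{Characteristic maps}

From now on $C$ is degreewise counital. We write $\delta_n c = c' \otimes c''$ and define
\begin{equation*}
\phi_\bS = (\varepsilon_n \otimes 1 \otimes \varepsilon_n) F_\bS : C_n \to C_{|S_1|-1} \otimes \dots \otimes C_{|S_r|-1}.
\end{equation*}

\begin{lemma} \label{lem: characteristic}
The triple $(C_n, \delta_n, \varepsilon_n)$ is an object of $\coCom_R$, and
\begin{equation*}
\chi_n : C_n \otimes \N\simplex^n \to C, \qquad c \otimes S \mapsto \phi_S(c)
\end{equation*}
is a morphism of surjection coalgebras with $\chi_n(c \otimes [n]) = c$.
\end{lemma}

\begin{proof}
We use the four parts of Lemma \ref{lem: F}. By (ii), $F_{[n]}$ and $F_{[n],[n]}$ are iterates of $\delta_n$. Hence $\phi_{[n]} = \id$ and $\phi_{[n],[n]} = \delta_n$, and $\delta_n$ is cocommutative by (i).

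With one family empty, (ii) reads
\begin{equation*}
(1 \otimes F_\bS)\delta_n = (\delta_n \otimes 1)F_\bS, \qquad (F_\bS \otimes 1)\delta_n = (1 \otimes \delta_n)F_\bS.
\end{equation*}
Apply $\varepsilon_n$ to the second factor in the first identity, and to the next to last factor in the second. Combining the results gives
\begin{equation} \label{eq: bicomodule}
F_\bS(c) = c' \otimes \phi_\bS(c'') \otimes c'''.
\end{equation}
Now apply $\varepsilon_n$ to the two outer factors of $F_{\bS,[n],\bT}(c)$ and to the factor of $[n]$. By (ii) and \eqref{eq: bicomodule} we get $\phi_\bS(c') \otimes \phi_\bT(c'')$. By (i) we may use $F_{\bS,\bT,[n]} = (1 \otimes \delta_n)F_{\bS,\bT}$ instead, and then we get $\phi_{\bS,\bT}(c)$. By induction,
\begin{equation} \label{eq: multiplicative}
\phi_{S_1, \dots, S_r} = (\phi_{S_1} \otimes \dots \otimes \phi_{S_r})\, \delta_n^{(r)},
\end{equation}
where $\delta_n^{(r)} : C_n \to C_n^{\otimes r}$ is the iterated coproduct. So $\chi_n$ is a chain map by (iii), and it commutes with every word by (iv) and \eqref{eq: multiplicative}.

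It remains to check the augmentation. As $\chi_n$ commutes with the word $12$, the component of $12(c)$ in $C_0 \otimes C_n$ is $\phi_{\{0\}}(c') \otimes c''$. Applying $\varepsilon \otimes \varepsilon_n$ gives $\varepsilon_n = \varepsilon \phi_{\{0\}}$. For $i > 0$ we have $\varepsilon\phi_{\{i\}} - \varepsilon\phi_{\{0\}} = \varepsilon\partial\phi_{\{0,i\}} = 0$.
\end{proof}

\subsection{The inverse functor}

We need a standard observation. Let $A, E \in \coCom_R$ and let $g : A \to E$ be a linear map that preserves coproducts, but not necessarily counits. Then $e = \varepsilon_E\, g$ is an idempotent of the commutative ring $\Hom(A, R)$, which acts on $A$ by $e \cdot x = e(x')x''$. Moreover $g(e \cdot x) = g(x)$. So $A = eA \oplus (1-e)A$ as a coalgebra, and $g$ is a morphism of $\coCom_R$ on the first summand and zero on the second. Given finitely many such maps, we can therefore \textbf{decompose} $A$ into finitely many summands on each of which every one of the maps is either a morphism or zero. Note also that $\varepsilon_A = 0$ implies $A = 0$.

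Define
\begin{equation*}
K_n = \bigoplus_{\sigma : [n] \twoheadrightarrow [k]} C_k \ \in \coCom_R,
\end{equation*}
and let $\kappa_n : K_n \otimes \N\simplex^n \to C$ be the morphism equal to $\chi_k(1 \otimes \sigma_*)$ on the summand $\sigma$.

\begin{lemma} \label{lem: represent}
For every $A \in \coCom_R$, the map $g \mapsto \kappa_n(g \otimes 1)$ is a bijection
\begin{equation*}
\coCom_R(A, K_n) \to \Hom(A \otimes \N\simplex^n, C)
\end{equation*}
onto the set of morphisms of surjection coalgebras.
\end{lemma}

\begin{proof}
Both sides take finite direct sums in $A$ to products, so we may decompose $A$ and assume $A \neq 0$.

We prove surjectivity by induction on $n$. Given a morphism $f$, put $f_S = f(- \otimes S) : A \to C_{|S|-1}$. These maps preserve coproducts, so we may assume that each is a morphism or zero. Suppose first that $f_{[n]}$ is a morphism, as is always the case for $n = 0$. Since $f$ commutes with $F_S$,
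\begin{equation*}
F_S f_{[n]}(x) = f_{[n]}(x') \otimes f_S(x'') \otimes f_{[n]}(x''').
\end{equation*}
Applying $\varepsilon_n$ to the outer factors gives $f_S = \phi_S f_{[n]}$, that is, $f = \chi_n(f_{[n]} \otimes 1)$.

Suppose now that $f_{[n]} = 0$. We claim that there is a $j \in \{1, \dots, n\}$ such that $f_S = 0$ for all $S \supseteq \{j-1, j\}$. If not, choose for each $j$ a set $S_j \supseteq \{j-1,j\}$ for which $f_{S_j}$ is a morphism. Take $2n$ letters $a_j, b_j$. For $0 \leq i \leq n$, let $u^i$ list once each the letters $a_j, b_j$ with $i \in S_j$, beginning with $a_i b_i$ if $i > 0$ and ending with $b_{i+1}a_{i+1}$ if $i < n$. These pieces form a cut of a word $u$, which reads $b_j a_j b_j$ around the $j$-th overlap. The middle entry of each of these $n$ triples is an overlap in every cut of $u$, for otherwise a piece would repeat $b_j$. So $u$ has only one cut into $n+1$ pieces, and
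\begin{equation*}
0 = \langle u \rangle f_{[n]} = (f_{S_1} \otimes f_{S_1} \otimes \dots \otimes f_{S_n} \otimes f_{S_n})\, \delta_A^{(2n)}.
\end{equation*}
Applying counits to all factors gives $\varepsilon_A = 0$, a contradiction. This proves the claim.

Let $\sigma : [n] \to [n-1]$ be the surjection identifying $j-1$ and $j$. The kernel of $\sigma_* : \N\simplex^n \to \N\simplex^{n-1}$ is spanned by the faces containing $\{j-1,j\}$ and their boundaries, so $f(x \otimes -)$ vanishes on it for all $x$. Hence $f = \tilde f (1 \otimes \sigma_*)$, where $\tilde f$ is the restriction of $f$ along a section of $\sigma$. By induction $\tilde f$ comes from a morphism $A \to K_{n-1}$. Then $f$ comes from its composite with the inclusion $K_{n-1} \to K_n$ that sends the summand $\pi$ to the summand $\pi\sigma$.

For injectivity, let $g$ and $\tilde g$ induce the same $f$. We may assume that each of their components is a morphism or zero. Exactly one component of $g$ is then a morphism: at least one because $g$ preserves counits, and at most one because $(g_\sigma \otimes g_\pi)\delta_A = 0$ for $\sigma \neq \pi$. Say that $g$ and $\tilde g$ land in the summands $\sigma : [n] \to [k]$ and $\tilde\sigma : [n] \to [\tilde k]$. If $S$ is the image of a section of $\sigma$, then $f_S = g \neq 0$, so $\tilde\sigma$ is injective on $S$. Thus $k \leq \tilde k$, and $k = \tilde k$ by symmetry. It follows that every section of $\sigma$ is a section of $\tilde\sigma$. Hence $\sigma = \tilde\sigma$ and $g = f_S = \tilde g$.
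\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: simplicial}]
(1) If $D$ is split, then $(\N_n D, \delta_n)$ is isomorphic to $E_n$, so $\N D$ is degreewise counital.

Conversely, let $C$ be unstable and degreewise counital. By Lemma \ref{lem: represent} and the Yoneda lemma, the $K_n$ form a simplicial object $KC$ in $\coCom_R$, functorially in $C$. By \eqref{eq: coend} there is a natural bijection
\begin{equation*}
\Hom(D, KC) \cong \Hom(\N D, C).
\end{equation*}
A surjection $\sigma$ acts on $KC$ by sending the summand $\pi$ identically to the summand $\pi\sigma$. So $KC$ is split, with $E_n = C_n$. The counit $\N KC \to C$ of the adjunction sends $c \in E_n$ to $\chi_n(c \otimes [n]) = c$, and is therefore an isomorphism. By the triangle identity, the unit $D \to K\N D$ of a split object becomes an isomorphism after applying $\N$. It is then an isomorphism by the classical Dold--Kan theorem.

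(2) The assertions on full faithfulness follow from (1) and Lemma \ref{lem: connected}. If $C$ is group-like, then each $K_n$ is of the form $R\{X_n\}$. For connected $R$, the same lemma shows that $KC = R\{X\}$ for a simplicial set $X$, and $C \cong \N X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: mod 2}]
Group-like coalgebras over $\F$ satisfy the identity. Conversely, suppose that it holds. We have seen that $\delta_n$ is coassociative. By the fundamental theorem of coalgebras \cite{sweedler}, applied after adjoining a counit, every finite subset of $C_n$ lies in a finite-dimensional subspace $V$ with $\delta_n V \subseteq V \otimes V$. The dual of $V$ is a finite ring in which every element is idempotent, hence a product of copies of $\F$. So the non-zero $b \in V$ with $\delta_n b = b \otimes b$ form a basis of $V$. The same then holds for $C_n$, and Theorem \ref{thm: simplicial} applies.
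\end{proof}

\section{The hypotheses of Theorem \ref{thm: simplicial}} \label{sec: examples}

In this section we disprove two natural strengthenings of Theorem \ref{thm: simplicial}. We work in characteristic $2$. We use that $\X$ extends to an operad with $\X(0) = R$, whose generator acts on chains by $\varepsilon$ \cite{MS}. Composing a word with this generator at a letter deletes that letter if it occurs once and the result is a word, and gives $0$ otherwise.

\begin{example}
Unlike its globular counterpart, $\N$ is not full on all simplicial objects in $\coCom_{\F}$.

For $i = 1, 2$ let $U_i$ be the reduced free simplicial vector space on $S^i = \simplex^i / \partial\simplex^i$. Let $z \in \N_3(U_1 \otimes U_2)$ be the non-zero class of $0011 \otimes 0112$, and let $V \subseteq U_1 \otimes U_2$ be the simplicial subspace with $\N V$ spanned by $z$ and $\partial z$. Give $D = \F \oplus U_1 \oplus U_2 \oplus V$ two coproducts. In the first, $1$ is group-like and the other summands are primitive. In the second, we add $(1+\tau)v \in U_1 \otimes U_2 + U_2 \otimes U_1$ to the coproduct of each $v \in V$.

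The two actions of a word on $\N D$ can differ only in components from $\N V$ to a tensor product of $\N U_1$, $\N U_2$ and copies of $\F$. Applying $\varepsilon$ to those copies reduces the comparison to words in two letters and the target $\N U_1 \otimes \N U_2$, which is concentrated in degree $3$. The words $12$ and $21$ give zero on $z$, because $0011$ is constant on its first and last edges. The words $121$ and $212$ then give zero on $\partial z$, because their boundary is $12 + 21$. So the two structures on $\N D$ are equal. But the only simplicial linear map inducing the identity of $\N D$ is the identity of $D$, which does not take one coproduct to the other.
\end{example}

\begin{example} \label{ex: exotic}
Over the connected ring $R = \F[\eta]/(\eta^2)$ there is a surjection coalgebra that agrees with $\N(S^0 \vee S^4)$ in arities at most two but is not unstable. In particular, it is not the chains of a simplicial set, although its cup-$i$ coproducts are group-like in the sense of \cite{globular}.

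Let $H$ be the reduced $\F$-cochains of $S^0 \vee S^4$, with basis $e, x$ in degrees $0, 4$. To evaluate a word on basis elements is to color its letters by $e$ and $x$. A word colored only by $e$ has value $e$ if it repeats no letter, and $0$ otherwise. A word colored only by $x$ has value $x$ times its number of \textbf{full cuts}, meaning cuts into five pieces that each contain every letter. A word using both colors has value $0$.

A \textbf{presentation} of a colored word $w$ is an expression
\begin{equation*}
w = w'\, a\, y^0\, b\, a\, (y^1 * \dots * y^4)\, b\, w''
\end{equation*}
in which $w' a b\, w''$ lists once each the letters colored $e$, and $y^0 * \dots * y^4$ is a full cut of a word in the letters colored $x$. Here $a$ and $b$ are letters, and $w'$ and $w''$ may be empty. Define a multilinear operation $\psi(w)$ on $H$ whose value on a coloring is $e$ times the number of presentations. We claim that, as operations on $H$,
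\begin{equation} \label{eq: derivation}
\psi(u \circ_c v) = \psi(u) \circ_c v + u \circ_c \psi(v).
\end{equation}
Fix a coloring and consider the terms of $u \circ_c v$ equipped with a presentation. We use property \eqref{eq: blocks} of their blocks.

If $v$ is colored only by $x$, each $y^i$ meets exactly one block. Collapsing and intersecting, as in Lemma \ref{lem: substitution}, identifies presented terms with pairs consisting of a presentation of $u$, with $c$ colored $x$, and a full cut of $v$. This is \eqref{eq: derivation}.

If $v$ is colored only by $e$, it cannot contain both $a$ and $b$, since a block would end with $a$ and the next would begin with $b$. So there are three possibilities: a single block inside $w'$ or $w''$; a final segment of $w'a$ together with the second $a$; or the first $b$ together with an initial segment of $b\,w''$. In each case $v$ repeats no letter. For such a $v$, each presentation of $u$ with $c$ colored $e$ arises from exactly one presented term. This is again \eqref{eq: derivation}.

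Suppose that $v$ uses both colors. Its letters colored $x$ occur in both $y^0$ and $y^1$. If $v$ contained neither $a$ nor $b$, a block inside $w'$ or $w''$ would violate \eqref{eq: blocks}. If it contained only $a$, then \eqref{eq: blocks} would fail just before the second $a$. If it contained only $b$, it would fail just after the first $b$. So $v$ contains both. As $a\, y^0\, b$ repeats no letter, it lies in one block, and $v$ contains every letter colored $x$. There is then a single block, the word $u$ repeats no letter, and its letters other than $c$ are colored $e$. For such a $u$, presentations of the unique term correspond to presentations of $v$. This completes the proof of \eqref{eq: derivation}.

Let a word $u$ act on $H \otimes R$ by $u + \eta\, \psi(\partial u)$. A presented word with $s$ letters colored $x$ has degree $4s - 1$, so this action respects degrees. It is equivariant. Boundaries act as zero, as they must, because they do so on $H$ and $\partial^2 = 0$. It respects composition by \eqref{eq: derivation} and $\eta^2 = 0$. It is unchanged on words with at most two letters. However, if $a$ and $b$ are colored $e$ and $y$ is colored $x$, the word $aybayba$ now has value $\eta e \neq 0$, since $aybayb$ is the only term of its boundary with a presentation. This word has no cut in which $a$ has weight $0$. Adjoining a unit and dualizing gives the required coalgebra.
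\end{example}

\begin{remark}
We do not know whether a coalgebra with the properties of Example \ref{ex: exotic} exists over a field.
\end{remark}

\end{document}
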